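# The exact domain of time analyticity for the heat equation on complete manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a complete Riemannian manifold with volume growth at most $e^{(a+o(1))r^2}$, and let $u$ be a solution of the heat equation of growth at most $e^{(A+o(1))r^2}$. With no curvature assumption, we find the exact domain of complex times to which every such $u$ extends holomorphically. For ancient solutions, the optimal radius of convergence in time is $\frac1{4a}\arcsin\frac{a}{a+2A}$. Under any weaker-than-Gaussian volume bound, even a bounded eternal solution can be nowhere analytic in time.

## 1. Introduction

Throughout, $M$ is a complete, connected, noncompact Riemannian $n$-manifold without boundary, with volume measure $\mu$. Fix $o\in M$, and put $r=d(o,\cdot)$ and $V(R)=\mu(B(o,R))$. A *solution* is a smooth solution of $\partial_tu=\Delta u$ on $M\times I$, where $I$ is a nondegenerate interval.

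### Previous results

- Zhang [Z] proved that if $\mathrm{Ric}$ is bounded below, then ancient solutions with $|u|\le A_1e^{A_2(r+|t|)}$ are entire in time, of exponential type.
- Dong and Zhang [DZ] kept the curvature hypothesis and allowed $|u|\le A_1e^{A_2r^2}$ on a finite time interval. They proved analyticity with an unspecified radius, depending on $n$, $A_2$ and the curvature bound. They also proved $|\Delta^ju|\le A_1A_3^{j+1}j^je^{2A_2r^2}$.
- J.-Y. Wu [W1] treated shrinking Ricci solitons. L. Wu [W2] treated all manifolds with $\mathrm{Ric}+\mathrm{Hess}f$ bounded below and $|f|\le C(1+r^2)$. The radius is again unspecified.
- Yang, Zeng and Zhang [YZZ] constructed solutions on $\mathbb R$ of growth $e^{C|x|^{2+\varepsilon}}$ that are nowhere analytic in time.
- On the line, the explicit heat kernel classically gives holomorphy in a disc $\operatorname{Re}(1/t)>\text{const}$; see Widder [Wi].

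To my knowledge, neither the optimal radius on curved manifolds nor the optimal geometric growth condition was known.

### New results

Let $a,A\ge0$. Our only hypotheses are
$$\limsup_{R\to\infty}R^{-2}\log V(R)\le a,\tag{V}$$
$$\sup_{M\times J}e^{-(A+\varepsilon)r^2}|u|<\infty\quad\text{for all }\varepsilon>0\text{ and all compact }J\subset I.\tag{G}$$

By volume comparison, $\mathrm{Ric}\ge-C-4a^2r^2/(n-1)$ implies (V). The manifolds in [Z, DZ, W1] satisfy (V) with $a=0$, and those in [W2] satisfy it with some $a<\infty$.

Put $E_a(z)=a/(e^{4az}-1)$ for $a>0$, and $E_0(z)=1/(4z)$. Define
$$\Omega(a,A)=\{z\in\mathbb C\setminus\{0\}:\ 8a|\operatorname{Im}z|<\pi,\ \operatorname{Re}E_a(z)>A\},$$
$$\rho(a,A)=\frac1{4a}\arcsin\frac a{a+2A}\quad(a>0),\qquad \rho(0,A)=\frac1{8A},\qquad \rho(0,0)=\infty .$$

**Theorem 1.** Assume (V), and let $u$ be a solution satisfying (G). Put $G=I+\Omega(a,A)$. There is a smooth function $\tilde u(x,z)$ on $M\times G$ that is holomorphic in $z$, satisfies $\partial_z\tilde u=\Delta\tilde u$, and equals $u$ for $z\in I\cap G=I\setminus\{\inf I\}$. For each compact $K\subset G$ there is $N$ with
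$$\sup_{z\in K}\int_M|\tilde u(\cdot,z)|^2e^{-2Nr^2}d\mu<\infty.\tag{1}$$

**Corollary 2.** If moreover $I=(-\infty,0]$, then for all $x\in M$ and $t\le0$,
$$\tilde u(x,z)=\sum_{j\ge0}\Delta^ju(x,t)\frac{(z-t)^j}{j!}\qquad\text{for }|z-t|<\rho(a,A).$$
In particular, if $\log V(R)\le o(R^2)$, every ancient solution with $|u|\le e^{o(r^2)}$, locally uniformly in $t$, is entire in time.

No condition is imposed on the growth as $t\to-\infty$. Both statements are optimal.

**Theorem 3.** Let $n\ge2$.

(i) For all $a,A\ge0$ there is a complete $n$-manifold satisfying (V) and $\mathrm{Ric}\ge-2a-4a^2r^2/(n-1)$ with the following property. For every $I$ and every boundary point $z_*\ne\inf I$ of $I+\Omega(a,A)$, some real solution with $|u|\le e^{Ar^2}$ has $\tilde u(x,\cdot)$ singular at $z_*$ for every $x$. Hence the domain in Theorem 1 and the radius in Corollary 2 cannot be enlarged.

(ii) Let $\omega(R)\to\infty$, however slowly. There is a complete, stochastically complete $n$-manifold with
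$$\log V(R)\le R^2\omega(R),\qquad \mathrm{Ric}\ge-r^2\omega(r)\qquad\text{for large }R\text{ and }r,$$
which carries a bounded real solution on $M\times\mathbb R$ such that $u(x,\cdot)$ is nowhere analytic, for every $x$.

We also extend the coefficient bounds and the backward solvability criterion of [DZ].

**Proposition 4.** Suppose $\mathrm{Ric}\ge-K_0(1+r^2)$.

(i) In the setting of Theorem 1, let $t\in I$, $\rho'>0$ and $\{|z-t|\le\rho'\}\subset G$. There are $C,N$ such that
$$|\Delta^ju(x,t)|\le C\,j!\,(\rho')^{-j}e^{Nr(x)^2}\qquad(x\in M,\ j\ge0).\tag{2}$$

(ii) If $\mathrm{Ric}\ge-o(r^2)$, $8A\rho'<1$ and $t-\rho'>\inf I$, then (2) holds for every $N>A/(1-8A\rho')$.

(iii) For smooth $f$, the backward problem $\partial_tv+\Delta v=0$, $v(\cdot,0)=f$, has a smooth solution with $|v|\le Ce^{Cr^2}$ on some $M\times[0,\delta]$ if and only if $|\Delta^jf|\le C_1^{j+1}j!\,e^{C_1r^2}$ for some $C_1$ and all $j$.

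### Method

The proofs in [Z, DZ, W1, W2] iterate $L^2$ Caccioppoli inequalities. This can be adapted to give some positive radius under (V) and (G). However, it uses only the bound $\int_{B(o,R)}|u|^2\le e^{(a+2A+o(1))R^2}$. By Theorem 3(i) with parameters $(0,A+a/2)$, that bound alone cannot give a radius above $1/(4(a+2A))$. This is less than $\rho(a,A)$ whenever $a>0$.

We instead follow a weighted $L^q$ norm along a curve in complex time, with the weight and the exponent both varying. Several ingredients are classical:

- exponential weights, as in Davies [Da];
- the $L^q$ sector of Bakry [Ba] and Liskevich–Perelmuter [LP];
- differentiation with a varying exponent, due to Gross [Gro] and used along complex paths by Epperson [Ep].

Here the exponent *decreases*, so Hölder's inequality takes the place of the logarithmic Sobolev inequality. This is why no curvature bound is needed. The main new point is the choice of curve, exponent and weight in (4)–(5).

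## 2. The domain

**Lemma 5.** The set $\Omega=\Omega(a,A)$ is open, convex, symmetric about $\mathbb R$, and contained in $\{\operatorname{Re}z>0,\ |\operatorname{Im}z|<\rho(a,A)\}$. We have $\Omega\cap\mathbb R=(0,L)$ for some $L\in(0,\infty]$. For every $\rho'<\rho(a,A)$, it contains a disc of radius $\rho'$ centred on the positive real axis.

*Proof.* For $a=0$, $\Omega$ is the disc $|z-\frac1{8A}|<\frac1{8A}$, or the right half-plane if $A=0$.

For $a>0$, write $4az=X+iY$ and $k=a/(a+2A)\in(0,1]$. We have
$$E_a(z)=\tfrac a2(\coth 2az-1),\qquad \operatorname{Re}\coth 2az=\frac{\sinh X}{\cosh X-\cos Y}.$$
Hence
$$\Omega=\{|Y|<\pi/2,\ \cosh X-k\sinh X<\cos Y\}.$$
The function $\cosh X-k\sinh X$ is convex, with value $1$ and negative slope at $0$. The function $\cos Y$ is concave for $|Y|<\pi/2$. This gives all assertions not involving $\rho$.

If $k=1$, the condition reads $e^{-X}<\cos Y$, and the remaining assertions are clear.

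If $k=\sin\Theta$ with $0<\Theta<\pi/2$, the condition reads $\cos\Theta\cosh(X-X_0)<\cos Y$, where $\tanh X_0=k$. This forces $|Y|<\Theta=4a\rho(a,A)$. Conversely, if $(X-X_0)^2+Y^2<\Theta^2$, then
$$\log\frac{\cos Y}{\cos\Theta}=\int_{|Y|}^\Theta\tan s\,ds\ge\frac{\Theta^2-Y^2}2>\frac{(X-X_0)^2}2\ge\log\cosh(X-X_0).\qquad\square$$

## 3. A weighted estimate in complex time

Let $U\Subset M$ be a smooth domain, with Dirichlet Laplacian $\Delta_U$. Any $f\in C_c^\infty(U)$ lies in the domain of every power of $\Delta_U$. By the spectral theorem and elliptic regularity, $e^{z\Delta_U}f$ is therefore smooth on $\overline U\times\{\operatorname{Re}z\ge0\}$. It vanishes on $\partial U$ and is holomorphic for $\operatorname{Re}z>0$. We extend it by zero outside $U$.

**Lemma 6.** Let $q\ge2$, $\kappa=1-2/q$, and $\zeta=\sigma+i\tau$ with $\sigma>0$. Suppose that
$$D:=\sigma^2/|\zeta|^2-\kappa^2>0.$$
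If $v\in C^\infty(\overline U;\mathbb C)$ vanishes on $\partial U$ and $\phi$ is real and Lipschitz on $\overline U$, then
$$\operatorname{Re}\Big(\zeta\int_Ue^{q\phi}|v|^{q-2}\bar v\,\Delta v\,d\mu\Big)\le\frac\sigma D\int_U|\nabla\phi|^2e^{q\phi}|v|^q\,d\mu .$$

*Proof.* On $\{v=0\}$ we have $\nabla v=0$ almost everywhere. Elsewhere write $\nabla v/v=X+iY$ with real vector fields $X,Y$. After integration by parts, the left side equals $-\int_{\{v\neq0\}}e^{q\phi}|v|^qQ\,d\mu$, where
$$Q=\sigma\big((q-1)|X|^2+|Y|^2\big)-\tau(q-2)X\cdot Y+q\nabla\phi\cdot(\sigma X-\tau Y).$$
Put $P=\sigma X-\tau Y$ and eliminate $X$. Since $q-1=\frac{q^2}4(1-\kappa^2)$,
$$\begin{aligned}\sigma Q&=(q-1)|P|^2+q\tau\,P\cdot Y+|\zeta|^2|Y|^2+q\sigma\,\nabla\phi\cdot P\\&=\Big|\,|\zeta|Y+\frac{q\tau}{2|\zeta|}P\Big|^2+D\Big|\frac q2P+\frac\sigma D\nabla\phi\Big|^2-\frac{\sigma^2}D|\nabla\phi|^2.\end{aligned}$$
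Thus $-Q\le(\sigma/D)|\nabla\phi|^2$. $\square$

**Proposition 7.** Let $a>0$ and $A\ge0$. Suppose $Z=\int_Me^{-ar^2}d\mu<\infty$, and let $\gamma$ be the probability measure $Z^{-1}e^{-ar^2}\mu$. For each compact $K\subset\Omega(a,A)$ there is $N=N(a,A,K)$ such that
$$\big\|e^{-Nr^2}e^{z\Delta_U}f\big\|_{L^2(\gamma)}\le\big\|e^{-Ar^2}f\big\|_\infty\tag{3}$$
for all $z\in K$, all smooth domains $U\Subset M$ and all $f\in C_c^\infty(U)$.

*Proof.* **Step 1: the curve.** Fix $z_0\in\Omega(a,A)$ and solve
$$\dot w=w-\frac1w,\qquad w(0)=\coth 2az_0 .\tag{4}$$
Write $h=\operatorname{Re}w$ and $1/w=\kappa+i\nu$. By the definition of $\Omega$, $h(0)>1+2A/a\ge1$.

As long as $h>1$, we have $0<\kappa<1$, so $\dot h=h-\kappa>h-1$ and $|\dot w|\le|w|+1$. Therefore $w(s)$ exists for all $s\ge0$, and
$$h(s)-1\ge(h(0)-1)e^s.$$

Define a complex time, an exponent and a weight by
$$T(s)=z_0-\frac1{2a}\operatorname{artanh}\frac1{w(s)},\qquad q(s)=\frac2{1-\kappa(s)},\qquad\eta(s)=\frac a2\big(h(s)-1\big).\tag{5}$$
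Here $\operatorname{artanh}$ is the principal branch on the unit disc. We have $q>2$ and $\eta(0)>A$. Also $T(0)=0$, because $|\operatorname{Im}2az_0|<\pi/4$. From (4),
$$\dot T=\frac1{2aw},\qquad\dot\eta=\frac a2(h-\kappa),\qquad\dot\kappa=-\kappa(1-\kappa^2+3\nu^2)<0 .$$
Thus $\operatorname{Re}T(s)>0$ for $s>0$, and $q$ is decreasing.

**Step 2: monotonicity.** Assume $f\not\equiv0$, and set
$$v_s=e^{T(s)\Delta_U}f,\qquad\Phi(s,p)=\big\|e^{-\eta(s)r^2}v_s\big\|_{L^p(\gamma)}.$$
The function $\Phi$ is positive and $C^1$ for $s\ge0$, $p>1$. Since $\gamma$ is a probability measure, $\partial_p\Phi\ge0$.

Put $\xi=\eta+a/q=\frac a2(h-\kappa)$. At $p=q(s)$,
$$\partial_s(\Phi^p)=\frac qZ\int_Ue^{-q\xi r^2}\Big[\operatorname{Re}\big(\dot T\,|v_s|^{q-2}\bar v_s\Delta v_s\big)-\dot\eta\,r^2|v_s|^q\Big]d\mu .$$
Apply Lemma 6 with $\zeta=\dot T$ and $\phi=-\xi r^2$. Since $\kappa|w|^2=h$,
$$\sigma=\frac\kappa{2a},\qquad D=\kappa^2|w|^2-\kappa^2=\kappa(h-\kappa)>0 .$$
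Consequently
$$\frac\sigma D|\nabla\phi|^2\le\frac{4\xi^2r^2}{2a(h-\kappa)}=\frac a2(h-\kappa)r^2=\dot\eta\,r^2 .$$
Hence $\partial_s\Phi\le0$ at $(s,q(s))$. As $\dot q<0$, the function $s\mapsto\Phi(s,q(s))$ is nonincreasing. It follows that
$$\big\|e^{-\eta(s)r^2}e^{T(s)\Delta_U}f\big\|_{L^2(\gamma)}\le\Phi(s,q(s))\le\Phi(0,q(0))\le\big\|e^{-Ar^2}f\big\|_\infty .\tag{6}$$

**Step 3: every point is reached.** Write $T(s;z_0)$ and $\eta(s;z_0)$ to show the dependence on $z_0$. The map $z_0\mapsto T(s;z_0)$ is holomorphic. By the lower bound on $h(s)$, it tends to the identity locally uniformly on $\Omega(a,A)$ as $s\to\infty$.

Let $S=\{|z_0-c|\le2\varepsilon\}\subset\Omega(a,A)$. Fix $s$ such that $|T(s;z_0)-z_0|<\varepsilon$ on $S$. By Rouché's theorem, each $z$ with $|z-c|<\varepsilon$ equals $T(s;z_0)$ for some $z_0\in S$. So (6) gives (3) for these $z$, with $N=\max_S\eta(s;\cdot)$. Finitely many such discs cover $K$. $\square$

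## 4. Proof of Theorem 1 and Corollary 2

Write $\Omega=\Omega(a,A)$.

**Step 1: construction.** Fix an interior point $t_0$ of $I$, and put $f=u(\cdot,t_0)$. Take an exhaustion of $M$ by smooth domains $U_k\Subset M$. Take $\chi_k\in C_c^\infty(U_k)$ with $0\le\chi_k\le1$ and $\chi_k=1$ on $U_{k-1}$. Let
$$v_k(\cdot,z)=e^{z\Delta_{U_k}}(\chi_kf).$$

By continuity of $E_a(z)$ in $(a,z)$, each compact $K\subset\Omega$ lies in $\Omega(a',A')$ for some $a'>a$ and $A'>A$. By (V), $\int e^{-a'r^2}d\mu<\infty$. By (G), $e^{-A'r^2}f$ is bounded. Proposition 7 therefore gives $N$ with
$$\sup_k\sup_{z\in K}\int_M|v_k(\cdot,z)|^2e^{-2Nr^2}d\mu<\infty.\tag{7}$$

Writing $z=t+it'$, each $v_k$ solves the elliptic equation $(\Delta+\partial_t^2+\partial_{t'}^2-\partial_t)v_k=0$ on $U_k\times\Omega$. By (7) and interior estimates, a subsequence converges in $C^\infty_{\rm loc}(M\times\Omega)$. The limit $v$ is holomorphic in $z$ and satisfies $\partial_zv=\Delta v$. By Fatou's lemma it obeys the bound (7).

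**Step 2: agreement with $u$ for a short time.** We use the standard weighted energy argument for uniqueness (compare [Gri, Ch. 11]). Fix $\xi_0>A+a/2$, and put
$$\xi(t)=\frac{\xi_0}{1-8\xi_0t},\qquad\delta=\min\Big\{L,\frac1{16\xi_0}\Big\}.$$
Let $g$ solve the heat equation on $\overline{U_k}$. Let $\psi$ be a real Lipschitz function of $x$ with $\psi g=0$ on $\partial U_k$, and put $\Psi=\psi e^{-\xi r^2}$. Integration by parts and $\xi'=8\xi^2$ give
$$\frac d{dt}\int|g|^2\Psi^2\le2\int|g|^2|\nabla\Psi|^2-16\xi^2\int r^2|g|^2\Psi^2\le4\int|g|^2|\nabla\psi|^2e^{-2\xi r^2}.\tag{8}$$

Fix $t_1\in(0,\delta)$ with $t_0+t_1\in I$. Taking $g=v_k$ and $\psi=1$ in (8) gives
$$\int|v_k(\cdot,t)|^2e^{-2\xi(t)r^2}\le\int|f|^2e^{-2\xi_0r^2}<\infty\qquad(0\le t\le t_1).$$
By (V) and (G), the same integral with $u(\cdot,t_0+t)$ in place of $v_k$ is also bounded on $[0,t_1]$.

Now take $g=u(\cdot,t_0+t)-v_k(\cdot,t)$ and $\psi=\min\{1,(2-r/R)_+\}$. For large $k$, $\psi g$ vanishes at $t=0$ and on $\partial U_k$. So (8) gives
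$$\int_{B(o,R)}|u(\cdot,t_0+t_1)-v_k(\cdot,t_1)|^2e^{-2\xi(t_1)r^2}\le CR^{-2},$$
with $C$ independent of $k$ and $R$. Letting $k\to\infty$ and then $R\to\infty$ yields $v(\cdot,t_1)=u(\cdot,t_0+t_1)$.

**Step 3: gluing.** For each interior point $t_0$ of $I$, we now have a function $u_{t_0}(x,z)=v(x,z-t_0)$ on $M\times(t_0+\Omega)$. It equals $u$ on $(t_0,t_0+\delta)\cap I$.

Since $\delta$ does not depend on $t_0$, $u(x,\cdot)$ is real analytic in the interior of $I$. By the identity theorem and continuity, $u_{t_0}=u$ on all of $(t_0,t_0+L)\cap I$.

Suppose $t_0<t_0'$ are interior points and $t_0+\Omega$ meets $t_0'+\Omega$. The intersection is convex and symmetric, so it meets $\mathbb R$, necessarily in the interval $(t_0',t_0+L)$. Both $u_{t_0}$ and $u_{t_0'}$ equal $u$ on an initial part of this interval. They therefore agree on the whole intersection.

Since $\Omega$ is open, these translates cover $I+\Omega$. This defines $\tilde u$, and (1) follows from (7) by a finite covering. $\square$

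*Proof of Corollary 2.* Let $\rho'<\rho(a,A)$. By Lemma 5, $\{|z-c|<\rho'\}\subset\Omega$ for some $c>0$. Thus $\{|z-t|<\rho'\}\subset(t-c)+\Omega\subset G$. The Taylor coefficients at $t$ are $\partial_t^ju/j!=\Delta^ju/j!$. $\square$

## 5. Proof of Proposition 4

We use the local parabolic mean value inequality [SC]. If $\mathrm{Ric}\ge-K_1\varepsilon^{-2}$ on $B(x,2\varepsilon)$ and $g$ solves the heat equation, then
$$|g(x,0)|^2\le\frac{C(n,K_1)}{\varepsilon^2\mu(B(x,\varepsilon))}\int_{-\varepsilon^2}^0\int_{B(x,\varepsilon)}|g|^2\,d\mu\,ds .$$

**(i)** Choose $\varepsilon_0\in(0,1)$ with $K=\{|z-t|\le\rho'+\varepsilon_0^2\}\subset G$. Let (1) hold on $K$ with exponent $N'$.

For $|z-t|\le\rho'$, apply the mean value inequality to $g(\cdot,s)=\tilde u(\cdot,z+s)$ with $\varepsilon=\varepsilon_0/(1+r(x))$. Then $K_1$ is independent of $x$, and $r^2\le r(x)^2+3$ on $B(x,\varepsilon)$. Bishop–Gromov comparison in the ball $B(x,1+r(x))\supset B(o,1)$ gives
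$$\mu(B(x,\varepsilon))\ge c\,e^{-C_2r(x)^2}.\tag{9}$$
Hence
$$|\tilde u(x,z)|\le C(1+r(x))\,e^{(N'+C_2/2)r(x)^2}.$$
Cauchy's estimates now give (2) for any $N>N'+C_2/2$.

**(ii)** Now (V) holds with $a=0$, and (9) holds for every $C_2>0$, with $c$ depending on $C_2$. It suffices to prove (1) on a disc about $t$ of radius greater than $\rho'$, with some exponent $N'<N$.

Choose $\rho''>\rho'$ and $A'>A$ such that
$$t_0:=t-\rho''>\inf I,\qquad 8A'\rho''<1,\qquad N':=\frac{A'}{1-8A'\rho''}<N.$$
If $|z-\rho''|<\rho''$, then $m:=|z|^2/\operatorname{Re}z<2\rho''$, and $z\in\Omega(0,A)$. Put $\xi(s)=A'/(1-4A'ms)$, so that $\xi'=4m\xi^2$ and $\xi(1)\le N'$.

Lemma 6 with $q=2$ and $\zeta=z$ shows that $\int|v_k(\cdot,sz)|^2e^{-2\xi(s)r^2}d\mu$ is nonincreasing for $0\le s\le1$. Letting $k\to\infty$ gives the required bound:
$$\int|\tilde u(\cdot,t_0+z)|^2e^{-2N'r^2}d\mu\le\int|u(\cdot,t_0)|^2e^{-2A'r^2}d\mu<\infty .$$

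**(iii)** For necessity, apply (i) to $v(x,-t)$ on $I=[-\delta,0]$, at $t=0$ and with $\rho'$ small.

For sufficiency, take $v=\sum_j(-t)^j\Delta^jf/j!$, as in [Z, DZ]. For $|t|<1/C_1$ the series converges locally uniformly and solves the equation in the sense of distributions. It is therefore smooth. For $|t|\le1/(2C_1)$ it is bounded by $2C_1e^{C_1r^2}$. $\square$

## 6. Proof of Theorem 3

Let $b$ be a smooth, odd, nondecreasing function on $\mathbb R$, and put $F(y)=\int_0^yb$. Equip $M=\mathbb R\times\mathbb T^{n-1}$ with the complete metric
$$dy^2+e^{2F(y)/(n-1)}g_{\rm flat},$$
and take $o\in\{y=0\}$. The warped product formulas give
$$|y|\le r\le|y|+C,\qquad V(R)\le CRe^{F(R)},\qquad\mathrm{Ric}\ge-b'-\frac{b^2}{n-1}.\tag{10}$$
On functions of $y$ alone, $\Delta=\partial_y^2+b\,\partial_y$.

### Part (i)

Take $b=2ay$. The geometric conditions follow from (10).

Let $G=I+\Omega(a,A)$. Since $\overline I\setminus\{\inf I\}\subset G$ and $G$ is open, $z_*\notin\overline I$. Define the Mehler-type function
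$$\eta(z)=E_a(z_*-z),\qquad W(y,z)=(\eta(z)+a)^{1/2}e^{\eta(z)y^2}.$$
On $\{8a|\operatorname{Im}z|\le\pi\}$, the function $\eta+a$ has no zeros, and its only pole is $z_*$. So a branch of the square root exists on the convex set $G\cup I$. The identity $\eta'=4\eta(\eta+a)$ gives
$$\partial_zW=\big(2\eta+4\eta(\eta+a)y^2\big)W=\Delta W .$$

Let $t\in I$. Then $z_*-t\notin\Omega(a,A)$, so $\operatorname{Re}\eta(t)\le A$ if $8a|\operatorname{Im}z_*|<\pi$. If $8a|\operatorname{Im}z_*|=\pi$, then $e^{4a(z_*-t)}$ is purely imaginary and $\operatorname{Re}\eta(t)<0$. Also, $\eta$ is bounded on $I$ because $z_*\notin\overline I$. Therefore $|W|\le Ce^{Ar^2}$ on $M\times I$.

At $z_*$, the single-valued function $W(y,\cdot)^2$ has a pole if $y=0$ and an essential singularity otherwise. So $W(y,\cdot)$ cannot be continued holomorphically to $z_*$.

If $z_*$ is real, then $z_*>\sup I$ and $W$ is real on $I$. Otherwise use the real solution $2\operatorname{Re}W$. Its extension is $W(y,z)+\overline{W(y,\bar z)}$, and the second term is regular at $z_*$. In either case, dividing by a constant gives the required $u$.

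Finally, let $I=(-\infty,0]$ and $\rho(a,A)<\infty$. By Lemma 5, $z_*=i\rho(a,A)$ is a boundary point of $G$. The corresponding solution has radius of convergence exactly $\rho(a,A)$ at $t=0$, for every $x$.

### Part (ii)

**The manifold.** Take $b(y)=y\ell(y)$. Here $\ell\ge1$ is smooth, even, unbounded and nondecreasing on $[0,\infty)$, and satisfies
$$y\ell'\le\ell\ \text{ everywhere},\qquad 2\ell^2\le\omega\ \text{ and }\ \ell\le\log y\ \text{ for large }y.$$
For example, let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $[0,1]$, $\theta=1$ on $[4,\infty)$ and $s\theta'(s)\le1$. Then $\ell=1+\sum_j\theta(|y|/R_j)$ works if $R_{j+1}\ge4R_j$ and $R_j$ increases fast enough.

We have $0\le b'\le2\ell$. So (10) gives the Ricci bound, and also $\log V(R)\le R^2\ell(R)$ for large $R$. In particular $\int^\infty R\,dR/\log V(R)=\infty$, which implies stochastic completeness by Grigor'yan's test [Gri, Ch. 11].

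**Bounded time-periodic solutions.** For $\lambda>0$, let $\varphi=\varphi_\lambda$ solve
$$\varphi''+b\varphi'=i\lambda\varphi,\qquad\varphi(0)=1,\quad\varphi'(0)=0 .$$
Then $\varphi$ is even, and $e^{i\lambda t}\varphi(y)$ solves the heat equation. Since $\big(e^F(|\varphi|^2)'\big)'=2e^F|\varphi'|^2\ge0$, we have $|\varphi|\ge1$. We claim that $\varphi_\lambda$ is bounded, with
$$\log\|\varphi_\lambda\|_\infty=o(\lambda)\qquad(\lambda\to\infty).\tag{11}$$

Define $y_0>0$ by $b(y_0)=\sqrt\lambda$, and put $\ell_0=\ell(y_0)$. Then $\sqrt\lambda\,y_0=\lambda/\ell_0$, and both $y_0$ and $\ell_0$ tend to infinity with $\lambda$.

On $[0,y_0]$, let $H_1=|\varphi|^2+|\varphi'|^2/\lambda$. Then
$$H_1'\le4|\varphi||\varphi'|\le2\sqrt\lambda\,H_1,$$
so $H_1\le e^{2\lambda/\ell_0}$ there.

On $[y_0,\infty)$, put $g=\varphi'/b$ and $\psi=\varphi+g$. These satisfy
$$\psi'=\frac{i\lambda(\psi-g)-b'g}b,\qquad g'=\psi'-bg .$$
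For $H_2=|\psi|^2+|g|^2$, using $b'\ge0$, we obtain
$$H_2'\le\frac{2(2\lambda+b')}b|\psi||g|-2b|g|^2\le\frac{(2\lambda+b')^2}{2b^3}|\psi|^2\le\frac{4\lambda^2+(b')^2}{b^3}H_2 .$$
Since $b\ge\ell_0y$ and $(b')^2/b^3\le4/y^3$ on this interval,
$$\int_{y_0}^\infty\frac{4\lambda^2+(b')^2}{b^3}\,dy\le\frac{2\lambda}{\ell_0}+\frac2{y_0^2}.$$
Also $H_2(y_0)\le3H_1(y_0)$ and $|\varphi|^2\le2H_2$. Altogether,
$$\|\varphi_\lambda\|_\infty^2\le6\exp\big(4\lambda/\ell_0+2/y_0^2\big),$$
which proves (11).

**A lacunary sum.** As in [YZZ], we superpose lacunary frequencies. Set
$$c_k(y)=2^{-k}\frac{\varphi_{2^k}(y)}{\|\varphi_{2^k}\|_\infty},\qquad S_y(\zeta)=\sum_{k\ge1}c_k(y)\zeta^{2^k},\qquad u(y,t)=\operatorname{Re}S_y(e^{it}).$$
The series converges uniformly. So $|u|\le1$, and $u$ is a distributional, hence smooth, solution on $M\times\mathbb R$.

By (11) and $|\varphi_\lambda|\ge1$, we have $|c_k(y)|^{1/2^k}\to1$ for every $y$. Thus $S_y$ has radius of convergence $1$. By Hadamard's gap theorem, the unit circle is its natural boundary.

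Suppose $u(y,\cdot)$ had a holomorphic extension $H$ near some real $t_0$. Then $S_y(e^{iz})-H(z)$ would be holomorphic in an upper half-disc about $t_0$, continuous up to the diameter, and purely imaginary on it. Schwarz reflection would continue $S_y$ across the unit circle, a contradiction. Hence $u(y,\cdot)$ is nowhere analytic. $\square$
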